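\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tA}{\widetilde{A}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}

\title{From fractional rigidity to the alignment\\ of arbitrary smoothed sparse graphs}
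\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that noisy alignment of sparse graphs needs no generative model beyond the presence of some random edges. Let $G$ be the union of an arbitrary graph $H$ with $O(n)$ edges and an Erd\H{o}s--R\'enyi graph of constant mean degree $\lambda$. An adversary edits $\delta n$ edges in two copies of $G$ and relabels one of them. For every $\lambda>1$ and every small enough constant $\delta$, a single linear program over doubly stochastic matrices recovers a positive fraction of the hidden correspondence, with few mismatches. If $H$ is connected and has bounded degree, every $\lambda>0$ suffices, and the guaranteed fraction tends to the worst-case optimum $1-e^{-\lambda}$ as $\delta\to0$. For general $H$ of bounded degree we find the sharp threshold in $\lambda$, below which alignment is impossible even without edits. The proof rests on a rigidity inequality, with a constant independent of $n$, for doubly stochastic matrices that nearly commute with the adjacency matrix of $G$.

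\medskip\noindent
\textbf{Keywords:} graph alignment, smoothed analysis, linear programming, adversarial noise
\end{abstract}

\section*{Introduction}

Suppose that two networks describe the same individuals, each with its own errors and its own names for the nodes. Graph alignment is the task of recovering the correspondence between them from their edges alone. It is, for instance, the basic step in the de-anonymization of social networks \citep{NS09}.

The theory has mostly been developed for correlated Erd\H{o}s--R\'enyi graphs. There both graphs have mean degree $\lambda$, and an edge of one is present in the other with probability $s$. For constant $\lambda$ only part of the correspondence can be recovered. \citet{GM20} gave the first polynomial-time algorithm that does so, for $\lambda$ slightly above $1$ and $s$ close to $1$, by matching the trees that surround two nodes. It is now known that partial recovery is possible exactly when $\lambda s>1$ \citep{GLM21,DD23}. It can be done in polynomial time when $s^2$ exceeds Otter's constant $0.338\ldots$ and $\lambda$ is large \citep{GLM24,GMS24,MWXY23}.

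The analyses of these algorithms depend heavily on the model: the graphs are locally trees of known law, and the noise is independent across edges. The networks that motivate the problem have triangles, hubs, communities and geometry, and their errors need not be random. At the other extreme, under Feige's random 3XOR hypothesis, worst-case sparse graphs cannot be aligned efficiently even when they differ in an arbitrarily small fraction of their edges \citep{OWWZ14}. This leaves open how much randomness sparse alignment really requires.

\subsection*{Objectives and main result}

We study this question in the framework of smoothed analysis \citep{ST04}. Let $H$ be an \emph{arbitrary} graph on $[n]$, let $R\sim ER(n,\lambda/n)$, and put
\[
G=H\cup R .
\]
An adversary, who sees $H$ and $R$, forms $G_1$ and $G_2$ from two copies of $G$ by making at most $\delta n$ \emph{edits} in total. An edit is the insertion or deletion of an edge. The vertices of $G_2$ are then relabeled by a permutation $\sigma$. The algorithm sees $G_1$ and $G_2$. It knows neither $H$ nor which edges are random.

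Our algorithm, \textbf{\textit{Linear Programming Alignment}} (LPA), is the classical $\ell_1$ relaxation of the problem with a rule for choosing among its approximate solutions. To state its guarantee, let $\cC(u)$ be the component of $u$ in $H=H_n$, and set
\[
\chi_-=\sup_{t\ge1}\ \liminf_{n\to\infty}\ \frac1n\sum_{u}\min\big(|\cC(u)|,t\big)\in[1,\infty].
\]
Define $\chi_+$ in the same way with $\limsup$. The two agree after passing to a suitable subsequence.

\begin{mainthm}\label{thm:main}
Let $H=H_n$ be any sequence of graphs on $[n]$ with $O(n)$ edges, and let $\lambda>0$. Assume one of the following.
\begin{itemize}
\item[(a)] $\lambda>1$. In this case set $a=1-(1+\lambda\theta)e^{-\lambda\theta}$, where $\theta>0$ solves $\theta=1-e^{-\lambda\theta}$.
\item[(b)] $H$ is connected and has bounded degree. In this case set $a=1-e^{-\lambda}$.
\item[(c)] $H$ has bounded degree and $\lambda\chi_->1$. In this case $a$ is a suitable positive constant.
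\end{itemize}
Then for every $\eps\in(0,1)$ there is $\delta>0$ such that, with high probability over $R$, the following holds for all choices of at most $\delta n$ edits and all $\sigma$. LPA returns in polynomial time a matching $\cS$ with
\[
\big|\{(u,v)\in\cS: v=\sigma(u)\}\big|\ge(a-\eps)n,\qquad
\big|\{(u,v)\in\cS: v\ne\sigma(u)\}\big|\le\eps n .
\]
Conversely, if $\lambda\chi_+\le1$ and $\sigma$ is uniform, then every estimator finds $o(n)$ correct pairs in expectation, even when no edit is made.
\end{mainthm}

For $H$ of bounded degree with $\chi_-=\chi_+=\chi$, the inequality $\lambda\chi>1$ is the condition for $G$ to have a giant component \citep{BJR07}. Thus \textbf{\textit{whenever such a graph can be partially aligned at all, it can be partially aligned in polynomial time against a linear number of adversarial edits}}.

In case (a), $a$ is the relative size of the $2$-core of $R$, and it tends to $1$ exponentially fast as $\lambda$ grows. The graph $H$ may be random if it is independent of $R$. So (a) covers every sparse model with independent edges whose probabilities are at least $\lambda/n$. In case (b) the perturbation may be an arbitrarily small fraction of the edges, as in the small worlds of \citet{NW99}. The value $1-e^{-\lambda}$ cannot be increased in general (Remark~\ref{rem:optimal}).

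The constant $\delta$ given by our proof is very small. On Erd\H{o}s--R\'enyi graphs of large degree with random noise, the algorithms cited above tolerate much more noise than we can guarantee for LPA. The gain lies in the class of graphs and the kind of noise that are allowed.

\subsection*{Paper organization}

Section~\ref{sec:rigidity} is deterministic. It defines the rigidity inequality and shows that it holds unless a branching piece of the graph can be matched to a wrong copy of itself. Section~\ref{sec:alignment} describes LPA, derives its guarantees from rigidity, and excludes such wrong copies in smoothed graphs. The appendices contain the proofs that are not given in the text.

\subsection*{Related work}

\textbf{\textit{Smoothed isomorphism.}} The closest earlier result is due to \citet{AKM24}, who improved on \citet{GRS25}. For an arbitrary base graph, not necessarily sparse, and $\lambda>1$, they show that color refinement distinguishes essentially all vertices of degree at least $3$ in the $2$-core of the random edges. This concerns the problem without edits, and a linear number of edits can change most colors within a bounded number of rounds. We take from their work the use of the $2$-core, and of degree fluctuations that only one of two vertices can see. Walk counts were used as vertex labels by \citet{VZ23}, among others. Cutting a connected graph into small connected blocks before adding random edges is a device used by \citet{KRS15}.

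\textbf{\textit{Tree matching.}} Two ideas come from \citet{GM20}. The first is that a wrong pair of vertices carries a large common tree with a probability that is doubly exponentially small in the depth. The second is to handle nearby vertices through branches that point away from each other. Here the graphs are not locally trees, and the trees occur only in the analysis.

\textbf{\textit{Relaxations.}} The $\ell_1$ relaxation over doubly stochastic matrices is due to \citet{AD93}. Without noise it is equivalent to color refinement \citep{T86,RSU94}, and Lemma~\ref{lem:controlled} is a quantitative form of part of that argument. Quadratic relaxations were analyzed by \citet{ABK15}, \citet{FMWX23}, \citet{VWM25} and \citet{MVVW26}; see also the survey of \citet{M25}. On random models their recovery guarantees need noise that vanishes with $n$. We know of no earlier constant-noise guarantee for the doubly stochastic relaxation, even for empty $H$. For permutation matrices and Erd\H{o}s--R\'enyi graphs of large degree, our inequality corresponds to the robust asymmetry of \citet{OWWZ14}. The extension to all doubly stochastic matrices is what yields an algorithm.

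\textbf{\textit{Other models.}} Efficient algorithms are known for inhomogeneous random graphs of growing degree with vanishing noise \citep{DFW23}, and for block models of logarithmic degree \citep{CR24}. Adversarial corruption of nodes was studied by \citet{AH23}, and corruption of a sublinear principal minor of a dense instance by \citet{L24}.

\subsection*{Notations}

We write $V=[n]$, and $ER(n,p)$ for the Erd\H{o}s--R\'enyi law. For a matrix or vector $Z$, the norm $\|Z\|$ is the sum of the absolute values of its entries. The set of $n\times n$ doubly stochastic matrices is $\cD_n$, the all-ones vector is $\one$, and $[Q,X]=QX-XQ$. The \emph{excess} of a multigraph is $\ex(W)=|E(W)|-|V(W)|$. Its \emph{$2$-core} is its largest subgraph of minimum degree at least $2$. A walk is \emph{non-backtracking} if it never follows an edge by the same edge reversed. In a graph of maximum degree at most $D$, where $D\ge2$, a ball of radius $t$ has at most $D^{t+1}$ vertices. We abbreviate ``with probability tending to $1$'' as w.h.p.

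\section{Fractional rigidity}\label{sec:rigidity}

In this section $G$ is a fixed graph on $V$ with adjacency matrix $A$, and $D\ge2$ and $m,r\ge1$ are integers.

\subsection{Rigid sets}

\begin{definition}
A set $U\subseteq V$ is \textbf{$C$-rigid} in $G$ if
\begin{equation}\label{eq:rigid}
\sum_{u\in U}(1-X_{uu})\le C\,\|AX-XA\|\qquad\text{for all }X\in\cD_n .
\end{equation}
\end{definition}

\begin{remark}
If $G$ is regular and $n\ge2$, then $X=\one\one^{\top}/n$ commutes with $A$. No nonempty set is then rigid, however asymmetric $G$ may be. Our aim is to prove \eqref{eq:rigid} for smoothed graphs, with $|U|=\Omega(n)$ and $C$ independent of $n$.
\end{remark}

\subsection{Walk labels}

\begin{definition}
Let $G_D$ be the graph on $V$ formed by the edges of $G$ whose two ends have degree at most $D$, and let $\tA$ be its adjacency matrix. Let $\varphi_j(u)=(\tA^j\one)_u$ be the number of walks of length $j$ from $u$ in $G_D$. The \textbf{label} of $u$ is $\Phi_r(u)=(\varphi_1(u),\dots,\varphi_r(u))$.
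\end{definition}

A matrix that nearly commutes with $A$ must nearly respect the labels. To make this precise, call a matrix $Q$ \emph{controlled}, with constant $c$, if its rows and columns have norm at most $c$ and $\|[Q,X]\|\le c\|[A,X]\|$ for all $X\in\cD_n$.

\begin{lemma}\label{lem:controlled}
The following matrices are controlled, with constants that depend only on $D$ and on the constants of the matrices from which they are built:
\begin{itemize}
\item[(i)] the matrix $\tA$;
\item[(ii)] the product of two controlled matrices;
\item[(iii)] the diagonal projection onto $\{u:(Q\one)_u=q\}$, where $q$ is an integer and $Q$ is controlled and has integer entries.
\end{itemize}
In particular, the projection onto the vertices with a given label is controlled.
\end{lemma}

The proof is in Appendix~\ref{app:controlled}. It needs no bound on the degrees of $G$.

\subsection{Skeletons and ghosts}

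There are only boundedly many labels, so labels cannot identify many vertices. They can, however, tell a vertex apart from those near it. This lets us follow a wrong match from one vertex to the next.

\begin{definition}
A multigraph is \textbf{$K$-branching} if all its degrees are at least $2$ and every non-backtracking walk with $K$ vertices meets a vertex of degree at least $3$.
\end{definition}

\begin{lemma}\label{lem:peel}
Every finite multigraph $W$ has a $K$-branching subgraph $W'$, possibly empty, such that $\ex(W')\ge\ex(W)-|V(W)|/K$.
\end{lemma}

\begin{proof}
While possible, delete a vertex of degree at most $1$, a component that is a cycle, or a path of $K$ vertices of degree $2$. What remains is $K$-branching. Only the last operation can lower the excess. It does so by at most $1$, and it is performed at most $|V(W)|/K$ times.
\end{proof}

\begin{definition}
A \textbf{skeleton} of $G$ is a simple graph $\Gamma$ on a set $U\subseteq V$, of maximum degree at most $D+m$, such that:
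\begin{itemize}
\item[(S1)] vertices adjacent in $\Gamma$ are within distance $m$ in $G_D$;
\item[(S2)] no $u\in U$ shares its label $\Phi_r(u)$ with another vertex of $V$ within distance $2m$ of $u$ in $G_D$.
\end{itemize}
A \textbf{$K$-ghost} of $\Gamma$ is a nonempty finite $K$-branching simple graph $W$, with maps $p:V(W)\to U$ and $p':V(W)\to V$, such that:
\begin{itemize}
\item[(G1)] $p$ maps the neighbors of each $x$ injectively to neighbors of $p(x)$ in $\Gamma$;
\item[(G2)] $p'$ maps adjacent vertices to vertices within distance $m$ in $G_D$;
\item[(G3)] $p'(x)\ne p(x)$ and $\Phi_r(p'(x))=\Phi_r(p(x))$ for all $x$.
\end{itemize}
\end{definition}

In words, a ghost is a family of wrong matches that agree with the labels and can be continued forever along a branching part of the skeleton.

\subsection{A criterion for rigidity}

\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a $K_0$-branching skeleton of $G$ on the set $U$, and let $K=4(D+m)^{K_0+1}$. If $\Gamma$ has no $K$-ghost, then $U$ is $C$-rigid, where $C$ depends only on $D,m,r,K_0$.
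\end{theorem}

It will be important that $K$ does not depend on $r$.

\paragraph{Proof outline}
View the off-diagonal part of $X$ as a mass on wrong pairs. For an edge $uz$ of $\Gamma$, Lemma~\ref{lem:controlled} and (S2) let us transport the mass of the pairs $(u,v)$ onto that of the pairs $(z,z')$, with $z'$ near $v$. The total loss over all edges is $O(\|[A,X]\|)$. Cutting the mass into small equal pieces turns these transports into a graph that covers $\Gamma$ except for the lost edges. If the loss is small compared with the mass, this graph has excess proportional to its size. Lemma~\ref{lem:peel} then extracts a ghost. The full proof is in Appendix~\ref{app:criterion}.

\section{Smoothed graph alignment}\label{sec:alignment}

Let $A_1,A_2$ be the adjacency matrices of $G_1,G_2$. Relabeling $G_2$ only permutes the columns of the matrices $X$ below, so in the analysis of LPA we take $\sigma$ to be the identity.

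\subsection{Linear Programming Alignment (LPA), main result}

Rigidity forces every $X$ with small $\|A_1X-XA_2\|$ to be nearly correct on $U$. Outside $U$, such an $X$ may have wrong entries close to $1$, for instance if it exchanges two vertices with the same neighbors. LPA therefore chooses the approximate solution that commits to as few pairs as possible.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm 1:} Linear Programming Alignment

\smallskip
\textbf{Input:} graphs $G_1,G_2$ on $V$, a bound $\kappa$ on the number of edits, a parameter $\gamma\in(0,1)$.

\smallskip
1. Find $X\in\cD_n$ minimizing $\sum_{u,v}(X_{uv}-1+\gamma)_+$ subject to $\|A_1X-XA_2\|\le2\kappa$.

\smallskip
2. \textbf{Return} $\cS=\{(u,v):X_{uv}\ge1-\gamma/2\}$.
}}
\end{center}

Step 1 is a linear program with $O(n^2)$ variables and constraints. The output is a matching because $1-\gamma/2>1/2$. Theorem~\ref{thm:main} follows from the next two results, as shown in Appendix~\ref{app:main}.

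\begin{theorem}\label{thm:lpa}
Let $U$ be $C$-rigid in $G$, and let $G_1,G_2$ be obtained from $G$ by at most $\kappa$ edits in total. Then LPA returns at least $|U|-8C\kappa/\gamma$ correct pairs and at most $2\gamma n$ wrong pairs.
\end{theorem}

An \emph{$m$-partition} of $H$ is a partition $\cB$ of $V$ into \emph{blocks} of at most $m$ vertices, each of which induces a connected subgraph of $H$. Put $\chi(\cB)=\frac1n\sum_{B\in\cB}|B|^2$. Let $N$ be the multigraph obtained from $R$ by contracting each block to a vertex. We identify the edges of $N$ with those of $R$. The edges of the $2$-core of $N$ are \emph{core edges}, and their ends in $V$ are \emph{anchors}. For the partition into singletons, $\chi(\cB)=1$ and the anchors are the vertices of the $2$-core of $R$.

\begin{theorem}\label{thm:rigid}
For all $\lambda,\eta,\eps>0$ and $m\ge1$ there is $C$ with the following property. Let $H$ have at most $mn$ edges and an $m$-partition $\cB$ with $\lambda\chi(\cB)\ge1+\eta$. Then w.h.p.\ the graph $G=H\cup R$ has a $C$-rigid set that contains all but at most $\eps n$ anchors.
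\end{theorem}

\begin{remark}
If mismatches are of no concern, no parameter is needed. Take any minimizer $X\in\cD_n$ of $\|A_1X-XA_2\|$ and keep its entries above $1/2$. The proof of Theorem~\ref{thm:lpa} shows that this finds all but $8C\kappa$ vertices of $U$, where $\kappa$ is the true number of edits.
\end{remark}

\begin{remark}\label{rem:optimal}
Let $H$ be obtained from a cycle by replacing each vertex with $t$ nonadjacent copies. Copies of one vertex that $R$ does not touch are exchanged by automorphisms of $G$. For uniform $\sigma$, no estimator therefore finds more than $(1-e^{-\lambda}+1/t+o(1))n$ correct pairs in expectation. As $t$ is arbitrary, the constant in Theorem~\ref{thm:main}(b) is optimal.
\end{remark}

\subsection{Proof strategy}\label{sec:strategy}

We work under the hypotheses of Theorem~\ref{thm:rigid}, with $n$ large. All constants may depend on $\lambda,m,\eta$, but not otherwise on $H$. The lemmas of this subsection are proved in Appendix~\ref{app:sec2}. The first one supplies the skeleton. Let $J$ be the size of the block of a uniform vertex, and let $\theta_\cB$ be the survival probability of the Galton--Watson process with offspring law $\Poi(\lambda J)$. This law has mean $\lambda\chi(\cB)$.

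\begin{lemma}[The core survives deletions]\label{lem:core}
W.h.p.\ there are at least $(\lambda\theta_\cB^2/2-o(1))n$ core edges, and $\theta_\cB$ is bounded away from $0$. For every $\eps>0$ there are $\beta>0$ and $K_0$ such that w.h.p., for every set $Z$ of at most $\beta n$ edges, $N-Z$ has a $K_0$-branching subgraph containing all but at most $\eps n$ core edges.
\end{lemma}

\paragraph{Switches.}
To exclude ghosts we condition on everything except a family of independent fair bits. Fix $D\ge2$ and $\mu\in(0,\lambda)$. Independently, let each pair of vertices be \emph{solid} with probability $(\lambda-\mu)/n$, \emph{on} with probability $\mu/n$, \emph{off} with probability $\mu/n$, and absent otherwise. We realize $R$ as the set of pairs that are solid or on. Pairs that are on or off are \emph{candidates}, and $R^+$ is the set of pairs that are not absent.

Let $H'$ be the subgraph of $H$ induced by its vertices of degree at most $D$, and let $g=\lfloor\sqrt{\log n}\rfloor$. A pair of $R^+$ is \emph{safe} if it is not an edge of $H$ and lies on no cycle of length at most $g$ in $H'\cup R^+$. A \emph{switch} is a safe candidate that meets no other candidate and whose ends have degree less than $D$ in the union of $H$ and the solid pairs. Let $M$ be the set of switches, and put
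\[
T=G_D\cup M,\qquad F=T-M .
\]
Let $\cF$ be the $\sigma$-field generated by the set of solid pairs, the set of candidates, and the states of the candidates outside $M$. The ends of a switch have degree at most $D$ in $G$ in both of its states. Hence $M$, $T$ and $F$ are $\cF$-measurable, and given $\cF$ the graph $G_D$ is obtained from $F$ by adding each switch independently with probability $1/2$. The graph $T$ is contained in $H'\cup R^+$ and has maximum degree at most $D$. We write $d$ for distance in $T$. The distance to a switch is the distance to its nearer end.

A block is \emph{light} if its vertices have degree less than $D$ in $G$. An edge of $R$ is light if the blocks of both its ends are light. We will repeatedly use two facts.
\begin{itemize}
\item[(P1)] A closed walk of length at most $g$ in $T$ crosses each safe edge an even number of times.
\item[(P2)] A non-backtracking walk in $N$ made of at most $g/m$ safe light edges visits no block twice. Inserting paths of $H$ inside the blocks turns it into a path of $T$ that is at most $m$ times as long.
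\end{itemize}
Fact (P1) holds because the edges crossed an odd number of times form a union of cycles. In (P2), a repeated block would give a cycle of $N$, and inserting paths into this cycle would contradict (P1).

Say that a vertex $z$ \emph{sees} a switch $f$ at distance $j$ if $d(z,f)=j$ and some path of length $j$ in $F$ joins $z$ to an end of $f$. A family of pairs $(z_i,z_i')_{i\in I}$ is \emph{$(k,r)$-separated} if the following holds for each $i$. The vertex $z_i$ sees $k$ switches at distinct distances less than $r$, and each of them is strictly closer to $z_i$ than to all $z_{i'}$ with $i'\ne i$ and to all $z'_{i'}$ with $i'\in I$. This property is determined by $\cF$.

\begin{lemma}[Labels rarely agree]\label{lem:anti}
For a $(k,r)$-separated family,
\[
\dP\big(\Phi_r(z_i)=\Phi_r(z_i')\text{ for all }i\in I\ \big|\ \cF\big)\le2^{-k|I|}.
\]
\end{lemma}

Let $e=zw$ be a safe edge of $F$. Its \emph{side} $\Sigma(e,w)$ is the set of vertices within distance $g/4$ of $w$ in $T-e$. By (P1) the two sides of $e$ are disjoint. A switch lies \emph{behind $w$ at depth $j$} if its distance from $w$ in $F-e$ is $j$. We call $e$ \emph{$(k,r)$-rich} if behind each of its ends there are $k$ switches at distinct depths less than $r-1$.

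\begin{lemma}[Switches behind an edge]\label{lem:behind}
Fix $r$. Let $e=zw$ be a safe edge of $F$, and let the switch $f$ lie behind $w$ at depth $j\le r$. Then $w$ sees $f$ at distance $j$, and $z$ sees $f$ at distance $j+1$. Every vertex $x\notin\Sigma(e,w)\cup\{z\}$ has $d(x,f)\ge j+2$.
\end{lemma}

\begin{lemma}[Most core edges are rich]\label{lem:rich}
For every $\beta>0$ there are $D$ and $\mu$ with the following property. For every $k$ and all large enough constants $r$, w.h.p.\ all but at most $\beta n$ core edges are light and $(k,r)$-rich.
\end{lemma}

\begin{lemma}[Labels are locally unique]\label{lem:unique}
Fix $k,r,\rho$. W.h.p.\ at most $(D^{\rho+1}2^{-k}+o(1))n$ ends $z$ of $(k,r)$-rich edges admit a vertex $x\ne z$ with $d(x,z)\le\rho$ and $\Phi_r(x)=\Phi_r(z)$.
\end{lemma}

\begin{lemma}[No matched binary trees]\label{lem:trees}
Let $\ell=\lceil\log_2\log n\rceil$. For all $D,L$ there is $k$ such that, for every $r$, w.h.p.\ there is no family of pairs $(w_\omega,w'_\omega)$, indexed by the binary words $\omega$ of length at most $\ell$, with the following properties:
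\begin{itemize}
\item[(i)] $d(w_\omega,w_{\omega b})\le L$ and $d(w'_\omega,w'_{\omega b})\le L$ whenever $|\omega|<\ell$ and $b\in\{0,1\}$;
\item[(ii)] some set of at least $2^\ell/4$ words of length $\ell$ indexes a $(k,r)$-separated family;
\item[(iii)] $\Phi_r(w_\omega)=\Phi_r(w'_\omega)$ for all $\omega$.
\end{itemize}
\end{lemma}

\subsubsection*{Proof of Theorems \ref{thm:lpa} and \ref{thm:rigid}}

\begin{proof}[Proof of Theorem~\ref{thm:lpa}]
We have $\|A_1-A\|+\|A_2-A\|\le2\kappa$, so the identity matrix is feasible. Multiplication by a doubly stochastic matrix does not increase $\|\cdot\|$. Every feasible $X$ therefore satisfies $\|[A,X]\|\le4\kappa$, and by rigidity $\sum_{u\in U}(1-X_{uu})\le4C\kappa$. So at most $8C\kappa/\gamma$ vertices of $U$ have $X_{uu}<1-\gamma/2$.

Now compare the minimizer $X$ with the feasible matrix $X'=(1-\gamma)X+\gamma I$. The off-diagonal entries of $X'$ contribute nothing to the objective. With $\xi=1-X_{uu}$, the contribution of the entry $(u,u)$ increases by
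\[
\big(\gamma-(1-\gamma)\xi\big)_+-(\gamma-\xi)_+\le\gamma^2 .
\]
Minimality gives $\sum_{u\ne v}(X_{uv}-1+\gamma)_+\le\gamma^2n$. Each wrong pair of $\cS$ contributes at least $\gamma/2$ to this sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
\emph{Constants.} We choose them in the following order.
\begin{enumerate}
\item Take $\beta,K_0$ from Lemma~\ref{lem:core} applied with $\eps/2$. Take $D,\mu$ from Lemma~\ref{lem:rich} applied with $\beta/3$.
\item Put $K_0'=3K_0+4$, $K=4(D+m)^{K_0'+1}$ and $L=3Km$.
\item Take $k$ from Lemma~\ref{lem:trees}, and then $r$ from Lemma~\ref{lem:rich} for this $k$.
\item Put $h=2r+1$ and $\rho=2hL+2r$.
\item Take $k'$ with $D^{\rho+2}2^{-k'}<\beta/3$, and then $r'\ge r$ from Lemma~\ref{lem:rich} for $k'$.
\end{enumerate}
We work on the intersection of the high-probability events in the lemmas. The long labels $\Phi_{r'}$ will define the skeleton and keep wrong matches far apart. The short labels $\Phi_r$ will be used in Lemma~\ref{lem:trees}.

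\medskip\noindent
\emph{The skeleton.} Call a core edge \emph{good} if it is light, $(k,r)$-rich and $(k',r')$-rich, and each of its ends $z$ satisfies
\begin{equation}\label{eq:far}
x\ne z\ \text{ and }\ \Phi_{r'}(x)=\Phi_{r'}(z)\quad\Longrightarrow\quad d(x,z)>\rho .
\end{equation}
A vertex lies on at most $D$ rich edges. So by Lemmas~\ref{lem:rich} and~\ref{lem:unique}, the set $Z$ of core edges that are not good has size at most $\beta n$. Let $N_*$ be the $K_0$-branching subgraph of $N-Z$ given by Lemma~\ref{lem:core}. It lies in the $2$-core, so its edges are good. Let $U\subseteq V$ be the set of their ends. It misses at most $\eps n$ anchors.

Let $\Gamma$ be the graph on $U$ formed by the edges of $N_*$, which we call \emph{random edges}, and by a star on $U\cap B$ for each block $B$ that meets $U$. By (P2) no random edge lies inside a block, so $\Gamma$ is simple. Its degrees lie between $2$ and $D+m$. Condition (S1) holds because the blocks are light, and (S2) holds for the labels $\Phi_{r'}$ by \eqref{eq:far}.

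A non-backtracking walk in $\Gamma$ uses a random edge at least once in every three steps, and its random edges form a non-backtracking walk in $N_*$. Suppose such a walk had $K_0'$ vertices, all of degree $2$. It would use at least $K_0+1$ random edges. The $K_0$ blocks crossed between the first $K_0+1$ of them would have degree $2$ in $N_*$, which is impossible. So $\Gamma$ is a $K_0'$-branching skeleton. By Theorem~\ref{thm:criterion}, it suffices to show that it has no $K$-ghost. Suppose that $(W,p,p')$ is one.

\medskip\noindent
\emph{A binary tree in the ghost.} Call an edge of $W$ random if its image under $p$ is random. By (G1), non-backtracking walks of $W$ project to non-backtracking walks of $\Gamma$, and distinct walks with the same start have distinct projections. In particular $W$ has a random edge.

Since $W$ is $K$-branching, a directed random edge has two non-backtracking continuations that separate within $K$ steps. Extend each of them until it has crossed exactly $K$ random edges, which takes between $K$ and $3K$ steps. A non-backtracking walk inside a star is determined by its ends, so the two continuations give different walks in $N_*$.

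Start from one directed random edge and iterate this construction $\ell$ times. Each word $\omega$ gives a walk whose last edge is random. Let $e_\omega$ be the image of that edge, let $x_\omega$ be the final vertex of the walk, and set $w_\omega=p(x_\omega)$ and $w'_\omega=p'(x_\omega)$. This family satisfies (i) and (iii) of Lemma~\ref{lem:trees}, by (S1), (G2) and (G3). Moreover, \eqref{eq:far} gives
\begin{equation}\label{eq:partner}
d(w_\omega,w'_\omega)>\rho .
\end{equation}
We reach a contradiction by verifying (ii).

\medskip\noindent
\emph{Separating the leaves.} From now on words have length $\ell$. Let $\omega\ne\nu$. Follow the walk of $\omega$ in $N_*$ backwards to the point where it parts from that of $\nu$, and then follow the walk of $\nu$. The result is non-backtracking, starts with $e_\omega$, and has at most $2\ell K=o(g)$ edges. By (P2) it gives a path of $T$ from $w_\omega$ to $w_\nu$. By (P1), every path of length at most $g/4$ between these vertices contains all its random edges. In particular,
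\begin{equation}\label{eq:side}
w_\nu\notin\Sigma(e_\omega,w_\omega).
\end{equation}

Group the words by their first $\ell-h$ letters. If $\omega$ and $\nu$ are in different groups, the path above has at least $2h$ random edges, so $d(w_\omega,w_\nu)\ge2h>4r$. If they are in the same group, then $d(w_\omega,w_\nu)\le2hL$. Hence the words $\nu$ with $d(w'_\omega,w_\nu)\le2r$, if there are any, all belong to one group. By \eqref{eq:partner} this is not the group of $\omega$.

Select each group independently with probability $1/2$. Keep $\omega$ if its own group is selected and this other group, when it exists, is not. Each word is kept with probability at least $1/4$. So there is a set $I$ of at least $2^\ell/4$ words such that
\[
d(w_\omega,w'_\nu)>2r\qquad\text{for all }\omega,\nu\in I .
\]
For $\omega\in I$, take $k$ switches behind the end $w_\omega$ of $e_\omega$, at distinct depths less than $r-1$. By Lemma~\ref{lem:behind} and \eqref{eq:side}, the vertex $w_\omega$ sees them and is strictly closer to them than any other $w_\nu$ is. Their ends are within distance $r-1$ of $w_\omega$, so they are at distance more than $r$ from every $w'_\nu$ with $\nu\in I$. Thus $I$ indexes a $(k,r)$-separated family, contradicting Lemma~\ref{lem:trees}.
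\end{proof}

\section{Conclusion}

Adding random edges at a constant rate to any sparse graph makes it partially alignable by linear programming, even after a linear number of adversarial edits. For base graphs of bounded degree this happens as soon as the smoothed graph has a giant component. Three questions remain open. The first is whether some efficient algorithm reaches Otter's threshold under random noise when the base graph is arbitrary. The second is whether \eqref{eq:rigid} survives for dense base graphs when random pairs are flipped, as the results of \citet{AKM24} without noise may suggest. The third is what can be recovered when the smoothing only deletes edges.

\appendix

\section{Detailed proofs for Section \ref{sec:rigidity}}

\subsection{Proof of Lemma \ref{lem:controlled}}\label{app:controlled}

Let $X\in\cD_n$, $y\in\mathbb{Z}^n$ and $\tau\in\mathbb{Z}+\frac12$. Let $b_u$ be the sign of $y_u-\tau$. Since the rows and columns of $X$ sum to $1$,
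\[
\sum_u b_u\,(y-Xy)_u=\sum_u|y_u-\tau|-\sum_{u,v}X_{uv}\,b_u(y_v-\tau)
=\sum_{u,v}X_{uv}\big(|y_v-\tau|-b_u(y_v-\tau)\big).
\]
It follows that
\begin{equation}\label{eq:cross}
\sum_{u,v:\ b_u\ne b_v}2\,|y_v-\tau|\,X_{uv}\le\|Xy-y\| .
\end{equation}
Each weight $2|y_v-\tau|$ is at least $1$. Also, if $y=Q\one$, then $Xy-y=-[Q,X]\one$, so the right-hand side is at most $\|[Q,X]\|$.

(i) Let $P$ be the projection onto the vertices of degree at most $D$ in $G$, and let $\bar P=I-P$. Then $\tA=PAP$. Apply \eqref{eq:cross} with $y=A\one$ and $\tau=D+\frac12$. If $y_v\ge D+1$ then $2|y_v-\tau|\ge y_v/(D+1)$. Hence
\[
\|PX\bar P\|\le\|[A,X]\|,\qquad \|PX\bar PA\|\le(D+1)\|[A,X]\| .
\]
Applying this to $X^{\top}$ gives the same bounds for $\bar PXP$ and $A\bar PXP$. Now
\[
[\tA,X]=P[A,X]P-P(A\bar PXP)+(PX\bar PA)P+\tA(PX\bar P)-(\bar PXP)\tA .
\]
The rows and columns of $\tA$ have norm at most $D$, so $\|[\tA,X]\|\le(4D+3)\|[A,X]\|$.

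(ii) Use $[Q_1Q_2,X]=Q_1[Q_2,X]+[Q_1,X]Q_2$ and the bounds on rows and columns.

(iii) Let $P_q$ be the projection and $y=Q\one$. The entry $(u,v)$ of $[P_q,X]$ is either $0$ or $\pm X_{uv}$. It vanishes unless $q-\frac12$ or $q+\frac12$ separates $y_u$ from $y_v$. Two applications of \eqref{eq:cross} give $\|[P_q,X]\|\le2\|[Q,X]\|$.

Finally, the projection onto a label class is a product of $r$ projections of type (iii), with $Q=\tA,\dots,\tA^r$. \qed

\subsection{Proof of Theorem \ref{thm:criterion}}\label{app:criterion}

Fix $X\in\cD_n$ and write $\xi_u=1-X_{uu}=\sum_{v\ne u}X_{uv}$. Sums over $u$ range over $U$, and $\deg$ denotes degree in $\Gamma$.

\paragraph{Transport along an edge.}
Orient the edges of $\Gamma$ arbitrarily, and let $e=(u,z)$ be one of them. Let $j\le m$ be the distance from $u$ to $z$ in $G_D$, and let $q=(\tA^j)_{uz}\in[1,D^m]$. Let $P_u$ and $P_z$ be the projections onto the label classes of $u$ and $z$. Let $P'$ be the projection onto the rows of $P_u\tA^jP_z$ that sum to $q$, and put
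\[
Q_e=q^{-1}P'P_u\tA^jP_z .
\]
This matrix is nonnegative and its rows sum to at most $1$. By (S2), the entry $(u,z)$ of $P_u\tA^jP_z$ is the only nonzero entry in its row and in its column. The same is therefore true of $Q_e$, and $(Q_e)_{uz}=1$. The norm of row $u$ of $[Q_e,X]$ is
\[
\err_e:=\sum_{z'\in V}\Big|X_{zz'}-\sum_{v\in V}X_{uv}(Q_e)_{vz'}\Big| .
\]

By Lemma~\ref{lem:controlled}, $Q_e$ is controlled. It is determined by $j$, $q$ and two labels, so the number of different matrices $Q_e$ is bounded in terms of $D,m,r$. Distinct edges with the same matrix use distinct rows, since row $u$ determines $z$. Thus
\begin{equation}\label{eq:err}
\cE:=\sum_e\err_e\le C_0(D,m,r)\,\|[A,X]\| .
\end{equation}

The term $z'=z$ of $\err_e$ shows that $|\xi_u-\xi_z|\le\err_e$. Consider the array $X_{uv}(Q_e)_{vz'}$, indexed by $v\ne u$ and $z'\ne z$. Whenever a column $z'$ has sum greater than $X_{zz'}$, scale it down to have sum $X_{zz'}$. The resulting array $Y_e$ has total at least $\xi_z-\err_e$. Hence
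\begin{equation}\label{eq:plan}
\sum_{z'}Y_e(v,z')\le X_{uv},\qquad \sum_vY_e(v,z')\le X_{zz'},\qquad
\sum_{v,z'}Y_e(v,z')\ge\frac{\xi_u+\xi_z}2-2\err_e .
\end{equation}
If $Y_e(v,z')>0$, then $v$ and $z'$ are within distance $m$ in $G_D$ and carry the labels of $u$ and $z$ respectively.

\paragraph{From transports to a graph.}
Let $t$ be a large integer. Define a graph $W$ with $\lfloor tX_{uv}\rfloor$ copies of each pair $(u,v)$, where $u\in U$ and $v\ne u$. Let $p,p'$ be the two coordinates. For each edge $e=(u,z)$ of $\Gamma$ and each $(v,z')$, place $\lfloor tY_e(v,z')\rfloor$ disjoint edges between copies of $(u,v)$ and copies of $(z,z')$. By \eqref{eq:plan}, this can be done using each copy at most once for each $e$.

A nonempty $K$-branching subgraph of $W$ would be a $K$-ghost. So Lemma~\ref{lem:peel} gives $\ex(W)\le|V(W)|/K$. Dividing by $t$, letting $t\to\infty$ and using \eqref{eq:plan}, we obtain
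\begin{equation}\label{eq:excess}
\frac12\sum_u(\deg u-2)\,\xi_u\le\frac1K\sum_u\xi_u+2\cE .
\end{equation}

\paragraph{Conclusion.}
Each $u$ is joined in $\Gamma$ to a vertex $u^*$ of degree at least $3$ by a path with fewer than $K_0$ edges. Then $\xi_u$ is at most $\xi_{u^*}$ plus the sum of $\err_e$ along this path. Each vertex and each edge is used by at most $\Lambda=(D+m)^{K_0+1}$ of these paths. All degrees are at least $2$ and $K=4\Lambda$, so \eqref{eq:excess} gives
\[
\sum_u\xi_u\le\Lambda\Big(\sum_u(\deg u-2)\,\xi_u+\cE\Big)\le\frac12\sum_u\xi_u+5\Lambda\cE .
\]
With \eqref{eq:err}, this is \eqref{eq:rigid} for $C=10\Lambda C_0$. \qed

\section{Detailed proofs for Section \ref{sec:alignment}}\label{app:sec2}

We use without comment that w.h.p.\ $R$ has $(\lambda/2+o(1))n$ edges and $\sum_u\deg_R(u)^2\le2(\lambda^2+\lambda)n$.

\subsection{Proof of Lemma \ref{lem:core}}

Explore $N$ to a fixed depth from both ends of an edge. Each new edge ends at an almost uniform vertex, whose block carries asymptotically $\Poi(\lambda J)$ further edges. So the neighborhood of the edge can be coupled, with probability $1-o(1)$, with that of the root edge in the following tree $\cT$: take two independent Galton--Watson trees with this offspring law and join their roots. The same holds jointly for two disjoint edges, with independent trees. By Chebyshev's inequality, the fraction of edges of $N$ whose neighborhood of fixed depth has a given property is w.h.p.\ within $o(1)$ of the probability of that property in $\cT$.

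Call an edge \emph{$t$-deep} if it is the middle edge of a non-backtracking walk with $2t+1$ edges. Let $N_0$ be the subgraph of $N$ formed by the $t$-deep edges. It contains the $2$-core, and w.h.p.\ it has at least $(\lambda\theta_\cB^2/2-o(1))n$ edges. A \emph{segment} of $N_0$ is a path whose inner vertices have degree $2$ and whose ends have degree at least $3$ in $N_0$. An edge of $N_0$ is \emph{tame} if it lies on a segment with at most $t_0$ edges.

As $t\to\infty$, the $t$-deep edges of $\cT$ decrease to the union of its bi-infinite paths. This union has no vertex of degree $1$. Since the process is supercritical, it almost surely has no infinite path of vertices of degree $2$. We can therefore choose first $t_0$ and then $t$ so that w.h.p.\ $N_0$ has at most $\eps n/2$ edges that are not tame, and at most $\zeta n$ vertices of degree $1$, where $\zeta=\eps/(30t_0)$.

Take any $\beta\le\zeta$ and $K_0\ge1/\zeta$, and let $|Z|\le\beta n$. By Lemma~\ref{lem:peel}, $N_0-Z$ has a $K_0$-branching subgraph $N'$ with $\ex(N')\ge\ex(N_0)-2\zeta n$. Twice the excess of a multigraph is the sum of $\deg-2$ over its vertices, so
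\[
\sum_{B}\Big[(\deg_{N_0}B-2)_+-(\deg_{N'}B-2)_+\Big]\le5\zeta n .
\]
All terms are nonnegative. A vertex $B$ of degree at least $3$ that loses $j$ half-edges contributes $\min(j,\deg_{N_0}B-2)\ge j/3$. So such vertices lose at most $15\zeta n$ half-edges in total. Since $N'$ has minimum degree at least $2$, a segment is either kept entirely or lost entirely. Thus at most $15\zeta t_0n=\eps n/2$ tame edges are lost, and $N'$ contains all but at most $\eps n$ edges of $N_0$.

This proves the second claim. The bound on the number of core edges follows by taking $Z=\varnothing$, since $N'$ lies in the $2$-core and $\eps$ is arbitrary.

It remains to check that the constants are uniform in $H$. The law of $J$ lies in the compact set of laws on $\{1,\dots,m\}$ with $\lambda\,\mathbb{E}J\ge1+\eta$. On this set $\theta_\cB$ is continuous and positive. For fixed $t_0,t$, the probabilities in $\cT$ used above are also continuous. Choosing $t_0,t$ with room to spare, we cover the set by finitely many choices, and we take the smallest resulting $\zeta$. \qed

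\subsection{Proof of Lemma \ref{lem:anti}}

The $k|I|$ switches in the definition are distinct. To the switch $f$ seen by $z_i$ at distance $j<r$, attach the equation
\[
\varphi_{j+1}(z_i)=\varphi_{j+1}(z_i').
\]
Order these switches by nondecreasing $j$, and condition on the states of all other switches.

The count $\varphi_t(x)$ does not depend on $f$ when $t\le d(x,f)$. All vertices of the family other than $z_i$ are at distance at least $j+1$ from $f$. The earlier equations of $z_i$ involve only $\varphi_t$ with $t\le j$. So $f$ affects neither the earlier equations nor the right-hand side of its own.

Turning $f$ on destroys no walk. It creates a walk of length $j+1$ from $z_i$, namely a path of $F$ followed by $f$. It therefore strictly increases the left-hand side of its equation. Reveal the switches in order. Each equation is decided when its own switch is revealed, and it holds for at most one of the two equally likely states. \qed

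\subsection{Proof of Lemma \ref{lem:behind}}

Let $\pi$ be a path of length $j$ in $F-e$ from $w$ to an end $y$ of $f$. Let $\pi'$ be a shortest path in $T$ from $w$ to $f$. If $\pi'$ ended at the other end of $f$, then $\pi$, $f$ and $\pi'$ would form a closed walk crossing $f$ once, contrary to (P1). So $\pi'$ ends at $y$. By (P1) again, it uses neither $e$ nor a switch, and so it has length $j$. Thus $w$ sees $f$ at distance $j$, and all shortest paths from $w$ to $f$ avoid $e$.

Let $x\notin\Sigma(e,w)$, and consider a path of length at most $j+1$ from $x$ to $f$. It must use $e$, since otherwise $x$ would be within distance $2j+2\le g/4$ of $w$ in $T-e$. So it passes through $w\ne x$, and its part after $w$ has length at least $j$. That part is then a shortest path, so it avoids $e$. The part before $w$ is a single edge, which must be $e$. Hence $x=z$ and the length is $j+1$. Conversely, $e$ followed by $\pi$ joins $z$ to $f$ in $F$ with length $j+1$. \qed

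\subsection{Proof of Lemma \ref{lem:rich}}

\paragraph{Few pairs are unsafe.}
Traverse a cycle of $H'\cup R^+$ so that its last step is a pair of $R^+$. Each earlier step is one of at most $D$ edges of $H'$, or one of at most $n$ pairs, each present with probability at most $2\lambda/n$. The last step has prescribed ends. So the expected number of such cycles of length at most $g$ is at most $2\lambda g(D+2\lambda)^g=n^{o(1)}$. The expected number of pairs of $R^+$ that are edges of $H$ is $O(1)$. Hence, for any fixed $D$ and $\mu$, w.h.p.\ at most $\sqrt n$ pairs of $R^+$ are unsafe.

\paragraph{Choice of $D$ and $\mu$.}
Apply Lemma~\ref{lem:core} with $\eps=\beta/2$, and let $\beta_1$ be the resulting bound on $|Z|/n$. Call a block \emph{clean} if it is light and meets no pair that is on. W.h.p.\ the other blocks cover at most $\zeta n$ vertices, where $\zeta=2m\big((m+\lambda)/D+\mu\big)$. By Cauchy--Schwarz, they meet at most $n\sqrt{2\zeta(\lambda^2+\lambda)}$ edges of $R$. Choose $D$ and $\mu$ so that this is at most $\beta_1n$ and $\zeta\le1/2$.

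Lemma~\ref{lem:core} then gives a subgraph $N_1$ of $N$, of minimum degree at least $2$, that uses only clean blocks and misses at most $\beta n/2$ core edges. Its edges are solid and light. We choose $N_1$ as a function of the pairs that are solid or on, and we condition on these pairs and their states. Every remaining pair is off independently with probability $\mu/(n-\lambda)$.

\paragraph{Switches along a path.}
Call a vertex $y$ of a clean block \emph{served} if it lies on exactly one off pair $yy'$, and $y'$ belongs to a clean block and lies on no other off pair. This pair is then a switch, provided it is safe. For any bounded number of distinct vertices of clean blocks, the events of being served are asymptotically independent, each of probability at least $\mu e^{-2\mu}/2-o(1)$. Given $k$, choose $t$ with
\[
\dP\big(\Bin(t,\mu e^{-2\mu}/2)<k\big)\le\frac{\beta}{8\lambda}.
\]

Before revealing the off pairs, fix for each edge $e$ of $N_1$ and each of its ends $w$ a non-backtracking walk $e,e_1,\dots,e_t$ in $N_1$ that traverses $e$ towards $w$. Let $y_i\in V$ be the end of $e_i$ at which this walk arrives. There are at most $2\lambda n$ such walks, and each block lies on $O(1)$ of them. Consider the walks whose $y_i$ are distinct and include fewer than $k$ served vertices. Their number has mean at most $\beta n/4+o(n)$ and variance $o(n^2)$, so w.h.p.\ it is at most $\beta n/3$. W.h.p.\ only $o(n)$ walks visit a block that meets an unsafe pair.

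Consider any other walk. By (P2) its blocks are distinct, and it gives a path of length at most $mt$ in $F-e$ from $w$ through $y_1,\dots,y_t$. By (P1), a shortest path from $w$ to $y_{i+1}$ in $F-e$ contains $e_i$, and so passes through $y_i$. The distances from $w$ to $y_1,\dots,y_t$ in $F-e$ are therefore strictly increasing. At least $k$ of these vertices are served, so they lie on switches. By (P1), the other end of such a switch is not within distance $mt$ of $w$ in $F$. These $k$ switches thus lie behind $w$ at distinct depths at most $mt$.

For $r\ge mt+2$, all but at most $\beta n/2+\beta n/3+o(n)$ core edges are therefore light and $(k,r)$-rich. \qed

\subsection{Proof of Lemma \ref{lem:unique}}

Condition on $\cF$. Let $e=zw$ be $(k,r)$-rich and let $x\ne z$. We claim that the single pair $(z,x)$ is $(k,r)$-separated. If $x\notin\Sigma(e,w)$, use the switches behind $w$. Otherwise $x\notin\Sigma(e,z)$, and we use those behind $z$. In both cases Lemma~\ref{lem:behind} shows that $z$ sees them at distinct distances less than $r$, and is strictly closer to them than $x$ is.

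By Lemma~\ref{lem:anti} and a union bound over $x$, the expected number of vertices $z$ counted in the statement is at most $D^{\rho+1}2^{-k}n$. Changing one of the at most $n/2$ switches changes this number by at most $2D^{\rho+r+1}$. The bounded differences inequality completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:trees}}

Choose $k$ with $D^{4(L+1)}2^{-k/4}\le e^{-3}$. Condition on $\cF$, which determines the families satisfying (i) and (ii). There are at most $n^2$ choices for the root pair, and at most $D^{2(L+1)}$ choices for each of the fewer than $2^{\ell+1}$ other pairs. By Lemma~\ref{lem:anti}, each such family satisfies (iii) with probability at most $2^{-k2^\ell/4}$. Since $2^\ell\ge\log n$, the union bound gives
\[
n^2\big(D^{4(L+1)}2^{-k/4}\big)^{2^\ell}\le n^2e^{-3\log n}=1/n ,
\]
which tends to $0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

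\paragraph{Positive part.}
It suffices to find, for some constants $m$ and $\eta>0$, an $m$-partition with $\lambda\chi(\cB)\ge1+\eta$ that w.h.p.\ has at least $(a-\eps/4)n$ anchors. Indeed, increase $m$ if necessary so that $H$ has at most $mn$ edges. Theorem~\ref{thm:rigid} then gives a $C$-rigid set of size at least $(a-\eps/2)n$. Apply Theorem~\ref{thm:lpa} with $\gamma=\eps/2$ and $\kappa=\delta n$, where $\delta=\eps^2/(32C)$. Rigidity is a property of $G$ alone, so the conclusion holds for all edits at once.

In case (a), use singletons. The $2$-core of $R$ has $(a+o(1))n$ vertices w.h.p.\ \citep{P90}.

In cases (b) and (c), let $\Delta$ bound the degrees of $H$, and fix an integer $t$. Each component with fewer than $t$ vertices becomes a block. In every other component, take a rooted spanning tree. While at least $t$ vertices remain, cut off a minimal subtree of descendants with at least $t$ vertices. Such a subtree has at most $1+\Delta(t-1)$ vertices. Merge what is left at the end with the last block cut off. This gives a $(\Delta+1)t$-partition in which the block of $u$ has at least $\min(|\cC(u)|,t)$ vertices.

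In case (c), a suitable $t$ gives $\lambda\chi(\cB)\ge1+\eta$ for some $\eta>0$ and all large $n$. By Lemma~\ref{lem:core} there are w.h.p.\ at least $cn$ core edges, where $c>0$ does not depend on $\eps$. By Cauchy--Schwarz there are at least $an$ anchors, with $a=c^2/(2\lambda^2+2\lambda)$.

In case (b), all blocks have at least $t$ vertices. So $\theta_\cB$ is at least the survival probability for the offspring law $\Poi(\lambda t)$, which tends to $1$ as $t\to\infty$. By Lemma~\ref{lem:core}, w.h.p.\ at most $(\lambda(1-\theta_\cB^2)/2+o(1))n$ edges of $R$ are not core edges. W.h.p.\ $R$ touches $(1-e^{-\lambda}+o(1))n$ vertices. For large $t$ there are therefore at least $(1-e^{-\lambda}-\eps/4)n$ anchors.

\paragraph{Converse.}
It is enough to argue along subsequences on which, for each $j$, the fraction of vertices with $|\cC(u)|=j$ converges to some $p_j$. The assumption $\lambda\chi_+\le1$ gives $\sum_jp_j=1$ and $\lambda\sum_jjp_j\le1$. Explore the component of a uniform vertex in $G$, one component of $H$ at a time. For any fixed number of steps, this converges to a Galton--Watson process with offspring law $\Poi(\lambda J)$, where $J$ has law $(p_j)$. That process dies out almost surely. So for every $\zeta>0$ there is $t$ such that, for large $n$, the expected number of vertices in components of $G$ with more than $t$ vertices is at most $\zeta n$.

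There are finitely many graphs with at most $t$ vertices. Hence all but $O(1)$ of the other vertices lie in components that have at least $1/\zeta$ isomorphic copies in $G$. Given the two observed graphs, $\sigma$ is uniform among the isomorphisms between them. Any estimator therefore matches such a vertex correctly with probability at most $\zeta$. The expected number of correct pairs is at most $2\zeta n+O(1)$, and $\zeta$ is arbitrary. \qed

\end{document}
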